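\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsfonts,enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\K}{\mathbb{K}}
\newcommand{\Z}{\mathbb{Z}}
\DeclareMathOperator{\supp}{supp}

\begin{document}
\title[The Garden of Eden theorem for linear subshifts]
{A short proof of the Garden of Eden theorem for linear subshifts}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $X$ be a linear subshift over an amenable group, with a
finite-dimensional alphabet over any field. Ceccherini-Silberstein and
Coornaert proved that surjectivity and pre-injectivity are equivalent for
linear cellular automata $X \to X$ when $X$ is strongly irreducible and of
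finite type. We give a short proof in which each implication is a single
application of the rank-nullity formula. It uses neither mean dimension nor
tilings, and it shows that the finite type hypothesis is unnecessary.
\end{abstract}

\maketitle

\section{Introduction}
\label{sec:intro}

The purpose of this note is to derive the Garden of Eden theorem for linear
subshifts from elementary linear algebra. We begin with the definitions
needed to state it.

Throughout, $G$ is a group of arbitrary cardinality, $\K$ is a field, and $V$
is a $\K$-vector space of finite dimension $d$. The maps $x \colon G \to V$
are called \emph{configurations}. They form a vector space $V^G$, on which $G$
acts by $(gx)(h) = x(g^{-1}h)$. The \emph{support} of $x$ is the set
$\supp(x) = \{g \in G : x(g) \neq 0\}$. For $\Omega \subset G$, we write
$\pi_\Omega(x) = x\vert_\Omega$ for the restriction of $x$ to $\Omega$. We
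give $V$ the discrete topology and $V^G$ the product topology. Thus $x$ lies
in the closure of a subset $X \subset V^G$ exactly when
$\pi_\Omega(x) \in \pi_\Omega(X)$ for all finite $\Omega \subset G$.

A \emph{linear subshift} is a closed $G$-invariant vector subspace
$X \subset V^G$. It is \emph{of finite type} if there are a finite set
$D \subset G$ and a set $P \subset V^D$ such that $X$ consists of the
configurations $x$ with $(g^{-1}x)\vert_D \in P$ for all $g \in G$. It is
\emph{strongly irreducible} if some finite set $\Delta \subset G$ has the
following property: whenever $x_1,x_2 \in X$ and
$\Omega_1,\Omega_2 \subset G$ are finite sets with
$\Omega_1\Delta^{-1} \cap \Omega_2 = \varnothing$, some element of $X$ agrees
with $x_1$ on $\Omega_1$ and with $x_2$ on $\Omega_2$.

A \emph{linear cellular automaton} on $X$ is a linear map
$\tau \colon X \to X$ of the form
\[
\tau(x)(g) = \mu\big((g^{-1}x)\vert_M\big) \qquad (x \in X,\ g \in G),
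\]
where $M \subset G$ is a finite set, called a \emph{memory set}, and $\mu$ is
a map from $V^M$ to $V$. Such a map $\tau$ is continuous and $G$-equivariant,
and $\tau(x)(g)$ is determined by $x\vert_{gM}$. Every finite set containing
$M$ is again a memory set. We call $\tau$ \emph{pre-injective} if it separates
any two distinct elements of $X$ that differ at only finitely many places. By
linearity, this means that its kernel contains no nonzero configuration of
finite support.

For full shifts with finite alphabet, the equivalence between surjectivity and
pre-injectivity is due to Moore \cite{moore} and Myhill \cite{myhill} over
$\Z^n$, and to Ceccherini-Silberstein, Mach\`{\i}, and Scarabotti \cite{cms}
over amenable groups. Fiorenzi \cite{fiorenzi} extended it to strongly
irreducible subshifts of finite type over finitely generated amenable groups.
In the linear setting, Ceccherini-Silberstein and Coornaert first treated the
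full shift $V^G$ in \cite{cc-linear,cc-induction}, and then obtained the
following result \cite[Theorem~1.2]{cc-subshifts}.

\begin{theorem}[Ceccherini-Silberstein and Coornaert]
\label{t:cc}
Suppose that $G$ is amenable and that the linear subshift $X \subset V^G$ is
strongly irreducible and of finite type. Then a linear cellular automaton
$\tau \colon X \to X$ is surjective exactly when it is pre-injective.
\end{theorem}

Their proof shows that both properties are equivalent to the equality of the
mean dimensions of $X$ and $\tau(X)$. It requires tilings of $G$ and their
density in F\o lner sets, a strict monotonicity theorem for mean dimension,
two gluing lemmas, the Mittag-Leffler lemma, and a factorization along cosets
to reach uncountable groups. We shall prove the following stronger statement
without any of these tools.

\begin{theorem}
\label{t:main}
Suppose that $G$ is amenable. Let $X \subset V^G$ be any linear subshift and
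let $\tau \colon X \to X$ be a linear cellular automaton.
\begin{enumerate}[\rm (i)]
\item If $\tau$ is surjective, then it is pre-injective.
\item If $\tau$ is pre-injective and the finitely supported elements of $X$
are dense in $X$, then $\tau$ is surjective.
\end{enumerate}
The density condition in {\rm (ii)} holds whenever $X$ is strongly
irreducible.
\end{theorem}

Since injective maps are pre-injective, we obtain at once:

\begin{corollary}
\label{c:surjunctive}
Over an amenable group, an injective linear cellular automaton from a strongly
irreducible linear subshift to itself is surjective.
\end{corollary}

This is \cite[Theorem~1.4]{cc-subshifts} when $G$ is countable. The
uncountable case was left open there.

The idea of the proof is to compare $\tau$ with the identity map of $X$. Take
a finite set $F \subset G$ and a slightly larger set $E$. If $\tau$ is
surjective, then $\tau$ and the identity induce two surjections from the
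patterns of $X$ on $E$ to its patterns on $F$, and their kernels have the same
dimension. If $\tau$ is pre-injective, they induce two injections from the
elements of $X$ supported in $F$ to those supported in $E$, and their
cokernels have the same dimension. For the identity, these dimensions are at
most $d\,|E \setminus F|$. If the theorem failed, then for $\tau$ they would
be at least a fixed positive multiple of $|F|$, and amenability forbids this.

Playing the size of a set against the size of its boundary is the original
idea of Moore and Myhill. Counting dimensions of spaces of functions supported
in a F\o lner set goes back to Tamari's work on the Ore condition (see the
appendix of \cite{bartholdi-myhill}), and such a count also occurs in
\cite[Section~6]{cc-subshifts}. The detection of non-surjectivity by a linear
form in finitely many coordinates is taken from Tointon \cite{tointon} and
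Bartholdi \cite{bartholdi-duality}, who use it for full shifts. Tointon
deduces from it another proof of the case $X = V^G$, which still relies on
mean dimension \cite[Appendix~A]{tointon}. When $\K$ is finite and $G$ is
countable, the finite type hypothesis in Theorem~\ref{t:cc} can already be
removed by Li's Garden of Eden theorem for expansive algebraic actions
\cite{li}. When $\K$ is finite and $G = \Z^n$, assertion (i) follows from a
result of B\'eaur and Kari on group shifts \cite{beaur-kari}. Both of these
works use entropy. The two general lemmas on which we rely
(Lemmas~\ref{l:translates} and~\ref{l:compact}) are known in substance, and
we prove them in full. The only result used without proof is F\o lner's
criterion.

Section~\ref{sec:prelim} contains that criterion and two dimension estimates.
Section~\ref{sec:compact} recalls linear compactness and draws two
consequences from it. Theorem~\ref{t:main} is proved in
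Section~\ref{sec:proof}. The last section, which is not needed for the proof,
explains what happens when the density condition fails.

\section{Preliminaries and background}
\label{sec:prelim}

\subsection{Amenable groups}
The group $G$ is \emph{amenable} if its subsets carry a left-invariant
finitely additive probability measure. By F\o lner's criterion \cite{folner},
this is equivalent to the following condition: for each finite set
$M \subset G$ and each $\varepsilon > 0$, there is a nonempty finite set
$F \subset G$ such that
\begin{equation}
\label{e:folner}
|FM \setminus F| < \varepsilon |F|.
\end{equation}

\subsection{Restrictions and supports}
A finite set $F \subset G$ attaches two finite-dimensional spaces to a linear
subshift $X \subset V^G$, namely the quotient $\pi_F(X)$ and the subspace
\[
X[F] = \{x \in X : \supp(x) \subset F\}.
\]
If $F \subset E$ are finite subsets of $G$, then
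\begin{align}
\dim \pi_E(X) - \dim \pi_F(X) &\leq d\,|E \setminus F|, \label{e:restr}\\
\dim X[E] - \dim X[F] &\leq d\,|E \setminus F|. \label{e:supp}
\end{align}
Indeed, $\pi_E(X)$ embeds in $\pi_F(X) \times V^{E \setminus F}$, and $X[F]$
is the kernel of the restriction map $X[E] \to V^{E \setminus F}$.

\subsection{Translates of a finitely supported configuration}
For a finite group and $F = G$, the next lemma is the uncertainty inequality
of Meshulam \cite{meshulam} and of Goldstein, Guralnick, and Isaacs
\cite{ggi}. The usual covering argument applies to any finite $F$.

\begin{lemma}
\label{l:translates}
Let $v$ be a map from $G$ to a vector space, with nonempty finite support
$S$, and let $F \subset G$ be finite. Then the translates $gv$, $g \in F$,
span a space of dimension at least $|F|/|S|$.
\end{lemma}

\begin{proof}
Choose $B \subset F$ such that $(gv)_{g \in B}$ is a basis of this space.
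Since $\supp(gv) = gS$, every element of the space is supported in $BS$. Hence
$FS \subset BS$, and so $|F| \leq |FS| \leq |B|\,|S|$.
\end{proof}

\section{Linear compactness}
\label{sec:compact}

In this section $X \subset V^G$ is a linear subshift, and $G$ need not be
amenable. A linear form $\varphi \colon X \to \K$ is called \emph{local} if
there is a finite set $\Omega \subset G$ such that $\varphi(x)$ depends only
on $x\vert_\Omega$. We fix a basis of $V$, so that a configuration is a family
of scalars, its \emph{coordinates}. The following lemma is a case of
Lefschetz's linear compactness \cite[Chapter~II]{lefschetz}; see also
\cite{abian}.

\begin{lemma}
\label{l:compact}
Consider a system of equations $\varphi_i(x) = c_i$, $i \in I$, where the
$\varphi_i$ are local forms on $X$ and $c_i \in \K$. If each finite subsystem
has a solution in $X$, then so does the whole system.
\end{lemma}

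\begin{proof}
Let $L$ be the space of local forms on $V^G$. The coordinate functions are a
basis of $L$. Each $\varphi_i$ factors through a subspace
$\pi_\Omega(X) \subset V^\Omega$ with $\Omega$ finite, so we may extend it to
an element of $L$. As $X$ is closed, it is the common zero set of the elements
of $L$ that vanish on it. After adding the corresponding homogeneous equations
to the system, we may therefore assume that $X = V^G$.

A linear relation $\sum a_i \varphi_i = 0$ involves finitely many indices.
Evaluating it at a solution of the corresponding finite subsystem gives
$\sum a_i c_i = 0$. Thus $\varphi_i \mapsto c_i$ defines a linear form on the
span of the $\varphi_i$, which we extend to a linear form $\lambda$ on $L$.
Let $x$ be the configuration whose coordinates are the values of $\lambda$ at
the coordinate functions. Then $\varphi(x) = \lambda(\varphi)$ for all
$\varphi \in L$, so $x$ solves the system.
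\end{proof}

\begin{corollary}
\label{c:form}
If a linear cellular automaton $\tau \colon X \to X$ is not surjective, then
there is a nonzero local form $\varphi$ on $X$ with $\varphi \circ \tau = 0$.
\end{corollary}

\begin{proof}
Take $y \in X \setminus \tau(X)$. Read coordinate by coordinate, the equation
$\tau(x) = y$ is a system as in Lemma~\ref{l:compact}, and it has no solution
in $X$. Hence $\pi_\Omega(y) \notin \pi_\Omega(\tau(X))$ for some finite set
$\Omega$. Choose a linear form on $V^\Omega$ that vanishes on
$\pi_\Omega(\tau(X))$ but not at $\pi_\Omega(y)$, and compose it with
$\pi_\Omega$.
\end{proof}

\begin{corollary}
\label{c:dense}
If $X$ is strongly irreducible, then its finitely supported elements are dense
in $X$.
\end{corollary}

\begin{proof}
Let $\Delta$ be as in the definition of strong irreducibility, let $y \in X$,
and let $\Omega \subset G$ be finite. Consider the system
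\[
x(g) = y(g) \quad (g \in \Omega), \qquad
x(g) = 0 \quad (g \notin \Omega\Delta^{-1}).
\]
Strong irreducibility, applied to $y$ and $0$, solves each finite subsystem in
$X$. By Lemma~\ref{l:compact}, the whole system has a solution in $X$. This
solution has finite support and agrees with $y$ on $\Omega$.
\end{proof}

\section{Proof of the Garden of Eden theorem}
\label{sec:proof}

We now prove the two implications of Theorem~\ref{t:main}.

\begin{proof}[Proof of Theorem~\ref{t:main}(i)]
Suppose that $\tau$ is surjective and that $\tau(u) = 0$ for some $u \in X$
with nonempty finite support $S$. Choose a memory set $M$ containing $1_G$ and
$S$. Let $F \subset G$ be finite and put $E = FM$, so that $F \subset E$.

Since $\tau(x)\vert_F$ is determined by $x\vert_E$, the map $\tau$ induces a
linear surjection
\[
\pi_E(X) \to \pi_F(X), \qquad x\vert_E \mapsto \tau(x)\vert_F.
\]
Its kernel contains $(gu)\vert_E$ for all $g \in F$, because
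$\tau(gu) = g\tau(u) = 0$. These translates $gu$ are supported in $E$, so
restriction to $E$ is injective on their span. By Lemma~\ref{l:translates},
the kernel has dimension at least $|F|/|S|$. Together with \eqref{e:restr},
this gives
\[
\frac{|F|}{|S|} \leq \dim \pi_E(X) - \dim \pi_F(X) \leq d\,|FM \setminus F|.
\]
As $S$ and $M$ do not depend on $F$, this contradicts \eqref{e:folner}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:main}(ii)]
Suppose that $\tau$ is pre-injective but not surjective, and take $\varphi$ as
in Corollary~\ref{c:form}. Since $\varphi$ is local and nonzero, the density
hypothesis provides a finitely supported $u \in X$ with $\varphi(u) \neq 0$.
Define
\[
\sigma \colon X \to \K^G, \qquad \sigma(x)(g) = \varphi(g^{-1}x).
\]
This map is linear and $G$-equivariant, and $\sigma \circ \tau = 0$. Put
$v = \sigma(u)$ and $S = \supp(v)$. The set $S$ contains $1_G$. It is also
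finite: if $\varphi(x)$ depends only on $x\vert_\Omega$, with $\Omega$ finite,
then $S \subset \supp(u)\,\Omega^{-1}$. Choose a memory set $M = M^{-1}$ for
$\tau$ containing $1_G$ and $\supp(u)$. Let $F \subset G$ be finite and put
$E = FM$, so that $F \subset E$.

Since $\supp(\tau(x)) \subset \supp(x)M^{-1}$ for all $x \in X$, the map
$\tau$ induces a linear injection
\[
X[F] \to X[E], \qquad x \mapsto \tau(x).
\]
Its cokernel maps onto $\sigma(X[E])$, because $\sigma \circ \tau = 0$. For
$g \in F$ we have $gu \in X[E]$, so $\sigma(X[E])$ contains $\sigma(gu) = gv$.
By Lemma~\ref{l:translates}, the cokernel has dimension at least $|F|/|S|$.
Together with \eqref{e:supp}, this gives
\[
\frac{|F|}{|S|} \leq \dim X[E] - \dim X[F] \leq d\,|FM \setminus F|,
\]
which again contradicts \eqref{e:folner}.
\end{proof}

The last assertion of Theorem~\ref{t:main} is Corollary~\ref{c:dense}. Thus
Theorem~\ref{t:main} is proved, and Theorem~\ref{t:cc} with it.

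\section{Linear subshifts without the density condition}
\label{sec:general}

For an arbitrary linear subshift, pre-injectivity is equivalent to
surjectivity on a canonical part of the subshift.

\begin{proposition}
\label{p:general}
Suppose that $G$ is amenable. Let $X \subset V^G$ be a linear subshift, and
let $X_0$ be the closure of the set of its finitely supported elements. Then a
linear cellular automaton $\tau \colon X \to X$ is pre-injective if and only
if $\tau(X_0) = X_0$.
\end{proposition}

\begin{proof}
The finitely supported elements of $X$ form a vector subspace that is stable
under $G$ and under $\tau$. By continuity, $X_0$ is a linear subshift and
$\tau(X_0) \subset X_0$. As $X$ and $X_0$ have the same finitely supported
elements, $\tau$ is pre-injective exactly when its restriction to $X_0$ is.
Now apply Theorem~\ref{t:main} to this restriction.
\end{proof}

\begin{example}[{\cite[Section~7]{cc-subshifts}}]
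Let $G$ be infinite, let $V \neq 0$, and let $X$ consist of the constant
configurations. Then $X_0 = \{0\}$, and the zero map on $X$ is pre-injective
without being surjective. Hence the density condition cannot be dropped from
Theorem~\ref{t:main}(ii).
\end{example}

Amenability cannot be dropped either. Over every nonamenable group and every
field, each of the two implications fails for some full shift $V^G$
\cite{bartholdi-duality,bartholdi-myhill}.

\end{document}
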